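\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[sort]{natbib}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\intr}{int}

\title{Why no finite report elicits the shortest prediction interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortest prediction interval with a prescribed coverage is known not to be the unique minimizer of an expected score. Can it be recovered from a finite-dimensional functional that is? We answer this open question of Frongillo and Kash in the negative. The shortest interval has infinite elicitation complexity, and so do its length, its midpoint and each of its endpoints. This already holds on a convex class of log-concave normal mixtures, where the interval is unique and varies smoothly. It suffices that the intermediate functional is continuous, or identifiable, or elicited by a convex score, and no differentiability is assumed. We also prove that the mode of a log-concave density cannot be recovered from any continuous finite-dimensional functional elicited with continuous expected scores. Earlier complexity bounds for the mode required identifiability and multimodal distributions.
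\end{abstract}

{\small\noindent
\textit{Keywords}: Elicitability, elicitation complexity, highest density interval, mode, prediction interval, scoring function, shortest half.\smallskip\\
\textit{2020 MSC}: Primary 62C05; Secondary 26B25, 62G15}

\section{Introduction}

Uncertainty about a future quantity is commonly communicated by an interval that should contain the outcome with a stated probability $\alpha$. Many intervals have the right coverage, and the shortest of them is the most informative. For a unimodal distribution it is the highest density interval. For $\alpha=1/2$ its midpoint and its length are also classical robust measures of location and scale \citep{Rou84,Gru88}.

To rank competing forecasts, or to fit them by regression, one needs a scoring function whose expectation is minimized by the target and by nothing else \citep{Gne11}. A functional that admits such a score is called \textit{elicitable}. A target that is not elicitable may still be a function of an elicitable vector, and the least dimension of such a vector is its \textit{elicitation complexity} \citep{LPS08,FK21}. For the variance and for Expected Shortfall, one auxiliary forecast is enough \citep{FZ16,FK21}.

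The difficulty of comparing intervals that trade length against coverage was discussed by \citet{ADSS18}. \citet{BG21} and \citet{FFHR21} then proved that the shortest interval is not elicitable. In this it differs from the equal-tailed interval and from the modal interval, which is the most probable interval of a given length. Whether finitely many auxiliary forecasts remove the difficulty is listed as an open problem by \citet{FK21}. More is known about the mode. It is not elicitable \citep{Hei14}, even among unimodal distributions \citep{HF22}. Using multimodal densities, \citet{DF20} showed that its complexity is infinite if the intermediate functional must be \textit{identifiable}, that is, characterized by moment equations.

Their result also shows that the question has to be posed with care. It applies equally to the modal interval, which \emph{is} elicitable. An infinite lower bound among identifiable functionals would therefore leave open whether the shortest interval can be scored. Moreover, on a finite-dimensional family of unimodal densities the shortest interval is described by two linear equations, so counting equations cannot give a bound above two. We prove lower bounds that are free of both limitations.

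Our starting point is the mixture argument of \citet{BS19}. They observed that differences of expected scores are affine along mixtures, so that a functional which switches between two values produces a tie and cannot be elicitable. They also followed intermediate functionals along mixtures inside their level sets, and obtained infinite complexity for tail functionals. The shortest interval does not jump, so we use the argument the other way round. Because there are no ties, the level sets of an intermediate functional are exactly the flat pieces of one convex function. \citet{Jia26} recently used this description, for identifiable reports, to separate identification from elicitation complexity for central moments. We combine it with the symmetry of second derivatives, which is the integrability condition in Osband's principle \citep{Osb85,FZ16,FH24}. Symmetry turns the two equations for the shortest interval into a third, the third into a fourth, and so on, as in the bracket condition of Frobenius' theorem. The main work is to justify this without any smoothness of the score or of the functional.

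Section~\ref{sec:pre} fixes the notions of complexity and describes shortest intervals. Section~\ref{sec:main} proves the lower bound, and Section~\ref{sec:ex} applies it to concrete classes of distributions. Section~\ref{sec:mode} treats the mode. Section~\ref{sec:disc} discusses the results and their limits.

\section{Prerequisites: Elicitation complexity and shortest intervals}\label{sec:pre}

Let $\cF$ be a class of distributions on $\RR$. We identify an absolutely continuous distribution with its density. For $\sA\subseteq\RR^k$, a function $S$ on $\sA\times\RR$ is \textit{$\cF$-integrable} if $\bar S(t,F):=\int S(t,y)\dd F(y)$ exists and is finite for all $t\in\sA$ and $F\in\cF$.

\paragraph{Scoring functions and complexity}

\begin{definition}[Elicitability]
An $\cF$-integrable function $S:\sA\times\RR\to\RR$ \textit{elicits} $T:\cF\to\sA$ if, for every $F\in\cF$, the value $T(F)$ is the unique minimizer of $\bar S(\cdot,F)$ on $\sA$.
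\end{definition}

A whole distribution can be encoded in one real number, so elicitation complexity is trivial unless the intermediate functional is restricted \citep{FK21}. We allow the union of three classes.

\begin{definition}[Regularity]
An elicitable functional $T:\cF\to\sA\subseteq\RR^k$ is \textit{regular} if \emph{at least one} of the following holds.
\begin{enumerate}[label=(R\arabic*)]
\item $T$ is continuous on finite mixtures: whenever the convex hull of $F_0,\dots,F_N$ lies in $\cF$, the value $T(\sum_i w_iF_i)$ is continuous in the weights.
\item $T$ is identifiable: there is an $\cF$-integrable $V:\sA\times\RR\to\RR^k$ such that $\bar V(t,F)=0$ if and only if $T(F)=t$.
\item $\sA$ is convex and $T$ is elicited by a score that is convex in $t$.
\end{enumerate}
\end{definition}

For instance, (R1) holds whenever $\sA$ is compact and the expected scores are continuous in $t$. The components of $T$ need not be elicitable.

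\begin{definition}[Elicitation complexity]
The \textit{elicitation complexity} of a functional $\tau$ on $\cF$ is the least $k$ for which there are a regular $T:\cF\to\sA\subseteq\RR^k$ and an arbitrary link $\psi$ with $\tau=\psi\circ T$. It is infinite if there is no such $k$.
\end{definition}

If $\tau$ is not uniquely defined for some members of $\cF$, we require $\tau=\psi\circ T$ only for the others. A lower bound for this complexity holds in particular for each of the three classes separately, and it passes from $\cF$ to every larger class.

\paragraph{Shortest intervals}

Fix $\alpha\in(0,1)$ and an open interval $\sO\subseteq\RR$. We call a continuous density $f$ \textit{bell-shaped} if it vanishes outside $\sO$, is $C^\infty$ on $\sO$, and satisfies $f'>0$ to the left and $f'<0$ to the right of some point of $\sO$. Its shortest interval $[a,b]$ of mass $\alpha$ is then unique. It is the only solution with $a<b$ of
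\begin{equation}\label{eq:si}
\int_a^b f(y)\dd y=\alpha,\qquad f(a)=f(b),
\end{equation}
and $f'(a)>0>f'(b)$. We write $\ell=b-a$ for its length. For a perturbation $\sigma$ of $f$ put
\[
I_f(\sigma):=\int_a^b\sigma(y)\dd y,\qquad J_f(\sigma):=\sigma(b)-\sigma(a),\qquad e^j_y(\sigma):=\sigma^{(j)}(y).
\]

\begin{definition}[Model]
A \textit{model} is a non-empty convex set $U$ of bell-shaped densities that is open in a finite-dimensional affine space. Let $E$ be the space of directions of this affine space. The model has \textit{order} $n$ if, for every $f\in U$, the $2n+3$ functionals $I_f$, $e_a^j$, $e_b^j$ with $0\le j\le n$ are linearly independent on $E$.
\end{definition}

By the implicit function theorem, $a$ and $b$ are smooth functions on a model. Differentiating \eqref{eq:si} gives
\begin{equation}\label{eq:diff}
\mathrm{d}\ell_f=-\frac{I_f}{f(a)},\qquad
\mathrm{d}a_f=\frac{J_f-f'(b)\,I_f/f(a)}{f'(a)-f'(b)} .
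\end{equation}
So the interval is stationary in the direction $\sigma$ if and only if $I_f(\sigma)=J_f(\sigma)=0$.

\section{The elicitation complexity of shortest intervals}\label{sec:main}

In this section $S$ elicits $T:\cF\to\sA\subseteq\RR^k$, and $U\subseteq\cF$ is a convex set of densities that is open in an affine space with normed direction space $E$. The first three lemmas allow $E$ to be infinite-dimensional, which is needed in Section~\ref{sec:mode}.

\paragraph{Mixtures and ties}

The negative minimal expected score
\[
G(f):=-\bar S(T(f),f)=\max_{t\in\sA}\{-\bar S(t,f)\}
\]
is a maximum of affine functions and hence convex on $U$. The following lemma is the form in which we use the tie argument of \citet[Theorem~3.3]{BS19}.

\begin{lemma}\label{lem:tie}
For $f_0,f_1\in U$ the following are equivalent: (i) $T(f_0)=T(f_1)$; (ii) $T$ is constant on the segment $[f_0,f_1]$; (iii) $G$ is affine on this segment.
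\end{lemma}

\begin{proof}
The function $R_t:=G+\bar S(t,\cdot)$ is convex and non-negative, and it vanishes exactly where $T=t$. Hence (i) implies (ii), and (ii) implies (iii). Assume (iii) and let $t$ be the value of $T$ at the midpoint. Then $R_t$ is affine and non-negative on the segment and vanishes at its midpoint, so it vanishes at both ends.
\end{proof}

In particular the level sets of $T$ in $U$ are convex. It follows that
\[
K(f):=\{\sigma\in E \mid T(f+\eps\sigma)=T(f-\eps\sigma)=T(f)\text{ for some }\eps>0\}
\]
is a linear subspace of $E$. Regularity enters only through the next lemma. Its third case is the subgradient argument of \citet{FFW21}.

\begin{lemma}\label{lem:codim}
If $T$ is regular, then $\codim K(f)\le k$ for every $f\in U$.
\end{lemma}

\begin{proof}
We show that $K(f)$ contains a non-zero vector of any given subspace $E'\subseteq E$ of dimension $k+1$. Put $t=T(f)$, and choose a $(k+1)$-dimensional simplex in $U\cap(f+E')$ with barycentre $f$ and vertices $f_0,\dots,f_{k+1}$.

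Under (R1), $T$ is continuous on a small sphere about $f$ inside the simplex. The Borsuk--Ulam theorem gives $\sigma\in E'\setminus\{0\}$ with $T(f+\sigma)=T(f-\sigma)$, and $\sigma\in K(f)$ by Lemma~\ref{lem:tie}.

Under (R2), the linear map $\sigma\mapsto\int V(t,y)\sigma(y)\dd y$ from $E'$ to $\RR^k$ has a non-trivial kernel, which lies in $K(f)$.

Under (R3), extend the convex functions $\bar S(\cdot,f_i)$ by $+\infty$ outside $\sA$. Their sum is minimal at $t$, so they have subgradients $v_i$ at $t$ with $\sum v_i=0$ \citep[Theorem~23.8]{Roc70}. Choose $c\in\RR^{k+2}\setminus\{0\}$ with $\sum c_i=0$ and $\sum c_iv_i=0$, and put $\sigma=\sum c_if_i\neq0$. For small $\eps$, zero is a subgradient of $\bar S(\cdot,f\pm\eps\sigma)$ at $t$. Hence $\sigma\in K(f)$.
\end{proof}

\paragraph{Slices across the level sets}

Let $f_0\in U$, and let $Z\ne\{0\}$ be a finite-dimensional subspace of $E$ with $K(f_0)\cap Z=\{0\}$. Give $Z$ an inner product, and let $B\subset Z$ be a closed ball about the origin with $f_0+B\subset U$. For $z\in B$ and $p\in Z$ define
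\[
g(z):=G(f_0+z),\qquad g^*(p):=\max_{z\in B}\{p\cdot z-g(z)\},
\]
and let $C(p)$ be the set of maximizers. This set is the subdifferential of the convex function $g^*$ at $p$. It is compact, convex and upper semicontinuous in $p$. Finally put
\[
\Omega:=\{p\in Z\mid C(p)\subset\intr B\}.
\]

\begin{lemma}\label{lem:slice}
In this setting the following hold.
\begin{enumerate}[label=(\alph*)]
\item $T$ is constant on $f_0+C(p)$. Hence a continuous functional on $U$ that is a function of $T$ induces a continuous function of $p\in Z$.
\item $\Omega$ is open and contains a point $p$ for which $C(p)$ is a singleton.
\item If $p\in\Omega$ and $C(p)=\{z\}$, then $K(f_0+z)\cap Z=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g$ is affine on the convex set $C(p)$. Lemma~\ref{lem:tie} and upper semicontinuity give (a), and upper semicontinuity also shows that $\Omega$ is open.

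Since $K(f_0)\cap Z=\{0\}$, the function $g$ is not affine on any segment centred at the origin. So $(0,g(0))$ is an extreme point of the compact convex set $\{(z,s)\mid z\in B,\ g(z)\le s\le 1+\max_B g\}$. By Straszewicz' theorem it is a limit of exposed points \citep[Theorem~18.6]{Roc70}. A sufficiently close exposed point has the form $(z,g(z))$ with $z\in\intr B$. It uniquely minimizes a linear function whose coefficient of $s$ is positive, which means that $C(p)=\{z\}$ for some $p$. This proves (b).

If $g$ were affine on a segment centred at the point $z$ in (c), then $C(p)$ would contain that segment.
\end{proof}

\paragraph{Second derivatives without smoothness}

The Hessian of a convex function may vanish almost everywhere, so Alexandrov's theorem is not enough for our purpose. We work instead with the \textit{diffuse part} $\tilde Dv$ of the derivative of a locally bounded function $v$ of locally bounded variation on $\RR^r$. This is the restriction of the measure $Dv$ to the set where $v$ has an approximate limit $\tilde v$. Call a set \textit{thin} if it is $\sigma$-finite for the Hausdorff measure $\mathcal H^{r-1}$. We use three standard facts.
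\begin{enumerate}[label=(F\arabic*)]
\item For a convex function $h:\RR^r\to\RR$, the gradient is locally of bounded variation, and $D\nabla h$ takes values in the symmetric positive semidefinite matrices \citep[Section~6.3]{EG92}. The function $h$ is differentiable outside a thin set \citep{Zaj79}. At a point $p$ of differentiability, the approximate limit of $\nabla h$ is $\nabla h(p)$ \citep[Theorem~25.5]{Roc70}.
\item $\tilde Dv$ vanishes on thin sets and on $\{\tilde v=0\}$ \citep[Proposition~3.92]{AFP00}.
\item If $\Phi$ is $C^1$, then $\Phi(v)$ is locally of bounded variation and $\tilde D\Phi(v)=\nabla\Phi(\tilde v)\,\tilde Dv$ \citep[Theorem~3.96]{AFP00}.
\end{enumerate}

\begin{lemma}\label{lem:bv}
Let $h_0,h_1,\dots$ be convex functions on $\RR^r$, and let $\mathfrak P$ be a countable family of $C^1$ functions, each of finitely many vectors in $\RR^r$. Let $\Omega_0\subseteq\RR^r$ be open and connected. Suppose that $\lambda$ is $C^1$ and that $\lambda(\nabla h_0)$ agrees almost everywhere on $\Omega_0$ with a non-constant continuous function. Then there are a point $p\in\Omega_0$, at which all $h_i$ are differentiable, and symmetric positive semidefinite matrices $H_i$ such that
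\begin{enumerate}[label=(\alph*)]
\item $H_0\nabla\lambda(\nabla h_0(p))\ne0$;
\item if $\Phi\in\mathfrak P$ and $\Phi(\nabla h_0(p),\dots,\nabla h_m(p))=0$, then for every $\eta\in\RR^r$
\[
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\Phi\big(\nabla h_0(p)+sH_0\eta,\dots,\nabla h_m(p)+sH_m\eta\big)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a finite weighted sum of the measures $|\tilde D\nabla h_i|$, each restricted to the sets of a compact exhaustion of $\Omega_0$, with all weights positive. Let $H_i(p)$ be the density of $\tilde D\nabla h_i$ with respect to $\mu$. By (F2), $\mu$ vanishes on thin sets. By (F1), at $\mu$-almost every $p$ all $h_i$ are therefore differentiable and all $H_i(p)$ are symmetric positive semidefinite.

By (F3), the derivative in (b) is the $\mu$-density of $\tilde D\Phi(\nabla h_0,\dots,\nabla h_m)$ applied to $\eta$. By (F2), this density is zero at $\mu$-almost every point at which $\Phi(\nabla h_0,\dots,\nabla h_m)$ is zero. As $\mathfrak P$ is countable, (b) holds for $\mu$-almost every $p$.

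The derivative of $\lambda(\nabla h_0)$ on $\Omega_0$ is non-zero, because this function is not constant. It equals its diffuse part, because the function has a continuous version. By (F3), (a) holds on a set of positive $\mu$-measure.
\end{proof}

Part (b) allows us to differentiate a relation that is known to hold only at the point $p$. We shall apply it to rank conditions.

\begin{lemma}\label{lem:rank}
Let $M$ and $\dot M$ be real matrices of the same size. If every minor of $M+s\dot M$ that vanishes at $s=0$ has zero derivative there, then $\dot M$ maps the kernel of $M$ into the range of $M$.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank of $M$. All minors of $M+s\dot M$ of order $\rho+1$ are $O(s^2)$. By the Cauchy--Binet formula this survives a change of bases, so we may assume that $M$ consists of a leading $\rho\times\rho$ identity block and zeros. Bordering this block by a row $u>\rho$ and a column $w>\rho$ gives the minor $s\dot M_{uw}+O(s^2)$. Hence $\dot M_{uw}=0$.
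\end{proof}

\paragraph{The lower bound}

We can now prove the main result. It covers the length, the midpoint and both endpoints at once.

\begin{theorem}\label{th:main}
Suppose that $\cF$ contains a model $U$ of order $n$, and let $\tau=\kappa_1a+\kappa_2b$ with $(\kappa_1,\kappa_2)\neq(0,0)$. If $T:\cF\to\sA\subseteq\RR^k$ is regular and $\tau$ is a function of $T$ on $U$, then $k\ge n+1$.
\end{theorem}

\begin{proof}
Assume that $k\le n$. Let $W(f)$ be the space of linear functionals on $E$ that vanish on $K(f)$. By Lemma~\ref{lem:codim},
\begin{equation}\label{eq:dimW}
\dim W(f)\le n\qquad\text{for all }f\in U .
\end{equation}

\medskip\noindent\emph{Step 1: $T$ determines the whole interval.} We claim that $I_f,J_f\in W(f)$ for every $f\in U$. Let $\sigma\in K(f)$.

First let $\kappa_1+\kappa_2=0$, so that $\ell$ is a function of $T$. For small $\eps$ the densities $f\pm\eps\sigma$ have the same shortest length as $f$. They therefore give mass at most $\alpha$ to the shortest interval $[a,b]$ of $f$. Using both signs, we see that this mass equals $\alpha$. So $[a,b]$ is also their shortest interval, and \eqref{eq:si} gives $I_f(\sigma)=J_f(\sigma)=0$.

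Now let $\kappa_1+\kappa_2\neq0$, and suppose that $(a',b'):=(\mathrm da_f(\sigma),\mathrm db_f(\sigma))$ is non-zero. For small $|\eps|$, convexity of the level set gives $K(f)\subseteq K(f+\eps\sigma)$, and so $\mathrm d\tau_{f+\eps\sigma}\in W(f)$. By \eqref{eq:diff},
\[
\mathrm d\tau_{f+\eps\sigma}=c_1(\eps)\,I_{f+\eps\sigma}+c_2(\eps)\,J_{f+\eps\sigma}
\]
with smooth coefficients and $c_2(0)\ne0$. The $j$-th derivative at $\eps=0$ again lies in $W(f)$. It equals $c_2(0)\big((b')^je_b^j-(a')^je_a^j\big)$ plus a combination of $I_f$ and the $e_a^l,e_b^l$ with $l<j$. For $j=0,\dots,n$ these functionals are linearly independent, contrary to \eqref{eq:dimW}. Hence $a'=b'=0$, and the claim follows from \eqref{eq:diff}.

By the claim, $(a,b)$ has zero derivative along every segment on which $T$ is constant. The level sets of $T$ are convex, so $(a,b)$ is a function of $T$ on $U$.

\medskip\noindent\emph{Step 2: a slice on which the length varies.} Choose $f_0\in U$ for which $r:=\codim K(f_0)$ is maximal, and let $Z$ be a complement of $K(f_0)$. Since $0\neq I_{f_0}\in W(f_0)$, we have $r\ge1$, and Lemma~\ref{lem:slice} applies. If $p\in\Omega$, $C(p)=\{z\}$ and $f=f_0+z$, then Lemma~\ref{lem:slice}(c) and the maximality of $r$ give
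\[
E=K(f)\oplus Z .
\]
Let $\pi$ be the corresponding projection onto $Z$. Every $Y\in W(f)$ then has the form $Y(\sigma)=\xi_Y\cdot\pi\sigma$ with $\xi_Y\in Z$. We write $\xi_I$ for the non-zero vector that belongs to $I_f$.

By Step~1 and Lemma~\ref{lem:slice}(a), the length is a continuous function $\ell(p)$ of $p$. We show that it is non-constant on some component $\Omega_0$ of $\Omega$. Take $p_0\in\Omega$ with $C(p_0)=\{z_0\}$, let $\xi_I$ belong to $f_0+z_0$, and put $p_s=p_0+s\xi_I$ for $s\geq0$. If $z\in C(p_s)$ and $z\ne z_0$, then comparing the two maximization problems gives $\xi_I\cdot(z-z_0)>0$. Thus $f_0+z$ gives mass more than $\alpha$ to the shortest interval of $f_0+z_0$. For each $s$ we therefore have
\[
\text{either}\quad C(p_s)=\{z_0\}\text{ and }\ell(p_s)=\ell(p_0),\qquad\text{or}\quad \ell(p_s)<\ell(p_0).
\]
The set of $s\ge 0$ with $z_0\in C(p_s)$ is closed and convex. It is bounded because $z_0\in\intr B$ and $\xi_I\neq0$. So it is an interval $[0,s_1]$, on which the first alternative holds and $p_s\in\Omega$. For $s$ slightly larger than $s_1$ we still have $p_s\in\Omega$, and the second alternative holds. Let $\Omega_0$ be the component that contains $p_0$.

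\medskip\noindent\emph{Step 3: a point at which $\pi$ can be differentiated.} Fix a basis $\sigma_1,\dots,\sigma_N$ of $E$. For all sufficiently large integers $j$, define convex functions on $Z$ by
\[
h_0:=g^*,\qquad h_{ij}(p):=\max_{z\in B}\{p\cdot z-G(f_0+z+\sigma_i/j)\},\qquad i=1,\dots,N .
\]
For $0\le m<n$ and $v=(v_0,\dots,v_N)\in B\times Z^N$, let $M_{jm}(v)$ be the matrix whose $i$-th column is
\[
\Big(\,j(v_0-v_i),\ \int_a^b\sigma_i,\ \big(\sigma_i^{(l)}(a),\sigma_i^{(l)}(b)\big)_{0\le l\le m}\Big),
\]
where $[a,b]$ is the shortest interval of $f_0+v_0$. The entries, and the function $\lambda(z):=\ell(f_0+z)$, are smooth near $B$ and extend smoothly from $B$ to $Z$. Apply Lemma~\ref{lem:bv} to $\Omega_0$, to $\lambda$, and to the countable family of all minors of the matrices $M_{jm}(\nabla h_0,\nabla h_{1j},\dots,\nabla h_{Nj})$. We obtain a point $p\in\Omega_0$ and symmetric matrices $H_0$ and $H_{ij}$, with $H_0$ positive semidefinite.

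From now on $z=\nabla h_0(p)$ and $f=f_0+z$, and $a$, $b$, $\pi$, $\xi_I$ refer to this density. By \eqref{eq:diff}, $\nabla\lambda(z)=-\xi_I/f(a)$. So Lemma~\ref{lem:bv}(a) gives $H_0\xi_I\ne0$, and therefore
\begin{equation}\label{eq:pos}
\xi_I\cdot H_0\xi_I>0 .
\end{equation}

As $z\in\intr B$, the functional $p$ on $Z$ extends to a subgradient $L$ of $G$ at $f$ \citep[Theorem~23.9]{Roc70}. Fix $j$ so large that, for all $i$, the point $z-\pi\sigma_i/j$ lies in $B$ and $G$ is affine on the segment with endpoints $f\pm(\sigma_i-\pi\sigma_i)/j$. The supporting affine function with slope $L$ touches $G$ at the centre of this segment, and hence along all of it. In particular $L$ is a subgradient at $f_0+(z-\pi\sigma_i/j)+\sigma_i/j$. Thus $z-\pi\sigma_i/j$ attains the maximum in $h_{ij}(p)$, that is,
\[
j\big(\nabla h_0(p)-\nabla h_{ij}(p)\big)=\pi\sigma_i .
\]
At the point $p$, the matrix $M_{jm}$ therefore represents the linear map
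\[
M_m\sigma=\Big(\pi\sigma,\ I_f(\sigma),\ \big(\sigma^{(l)}(a),\sigma^{(l)}(b)\big)_{0\le l\le m}\Big).
\]
Put $H_{\sigma_i}:=j(H_0-H_{ij})$ and extend linearly, so that $H_\sigma$ is a symmetric matrix for every $\sigma\in E$. For $\eta\in Z$ put $a_\eta:=\mathrm da_f(H_0\eta)$ and $b_\eta:=\mathrm db_f(H_0\eta)$. The derivative of $M_{jm}$ in the sense of Lemma~\ref{lem:bv}(b) is
\[
\dot M_m\sigma=\Big(H_\sigma\eta,\ \sigma(b)b_\eta-\sigma(a)a_\eta,\ \big(\sigma^{(l+1)}(a)\,a_\eta,\ \sigma^{(l+1)}(b)\,b_\eta\big)_{0\le l\le m}\Big).
\]
Lemma~\ref{lem:rank} now shows that every linear relation among the components of $M_m$ is also satisfied by the components of $\dot M_m\sigma$, for all $\sigma\in\ker M_m$ and all $\eta\in Z$.

\medskip\noindent\emph{Step 4: each equation produces another.} Write $\dot a=a_{\xi_I}$ and $\dot b=b_{\xi_I}$. By \eqref{eq:diff} and \eqref{eq:pos},
\[
\dot b-\dot a=-\frac{\xi_I\cdot H_0\xi_I}{f(a)}\ne0 .
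\]
Let $\mathcal J_m$ be the span of the $e_a^l,e_b^l$ with $l\le m$, and let $\mathcal J_{-1}=\{0\}$. We show by induction that for $0\le m\le n$ there is a functional
\begin{equation}\label{eq:Y}
Y_m\in W(f)\qquad\text{with}\qquad Y_m-\big(\dot b^{\,m}e_b^m-\dot a^{\,m}e_a^m\big)\in\mathcal J_{m-1}.
\end{equation}
For $m=0$ take $Y_0=J_f$. Suppose that $Y=Y_m$ has been found and that $m<n$. The kernel of $M_m$ consists of those $\sigma\in K(f)$ that are annihilated by $\mathcal J_m$. The identities $\xi_I\cdot\pi\sigma=I_f(\sigma)$ and $\xi_Y\cdot\pi\sigma=Y(\sigma)$ are linear relations among the components of $M_m$. By Step~3, for $\sigma\in\ker M_m$ and $\eta\in Z$,
\[
\xi_I\cdot H_\sigma\eta=0,\qquad
\xi_Y\cdot H_\sigma\eta=\dot b^{\,m}b_\eta\,\sigma^{(m+1)}(b)-\dot a^{\,m}a_\eta\,\sigma^{(m+1)}(a).
\]
Take $\eta=\xi_Y$ in the first equation and $\eta=\xi_I$ in the second. The left-hand sides agree because $H_\sigma$ is symmetric. Hence $\dot b^{\,m+1}e_b^{m+1}-\dot a^{\,m+1}e_a^{m+1}$ vanishes on $\ker M_m$, and so it belongs to $W(f)+\mathcal J_m$. This gives $Y_{m+1}$.

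Since $(\dot a,\dot b)\ne(0,0)$ and the model has order $n$, the functionals $Y_0,\dots,Y_n$ in \eqref{eq:Y} are linearly independent. This contradicts \eqref{eq:dimW}.
\end{proof}

\begin{cor}\label{cor:inf}
If $\cF$ contains models of every order, then the shortest interval has infinite elicitation complexity on $\cF$. The same is true of its length, its midpoint and each of its endpoints.
\end{cor}

The theorem cannot be obtained from the shape of the level sets alone. On the linear span of a model, the functional $f\mapsto f(b)-f(a)$ is given by integration against a bounded function, because the span is finite-dimensional. By \eqref{eq:si}, the pair $(a,b)$ is thus identifiable by two equations on every model, whatever its order. Elicitability contributes the symmetry of $H_\sigma$ and the sign in \eqref{eq:pos}, and these force all the further equations.

\section{Examples of models and intervals}\label{sec:ex}

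We first show that the hypothesis of Corollary~\ref{cor:inf} holds for familiar classes. Then we compare the shortest interval with its elicitable relatives.

\paragraph{Normal mixtures}

Let $\varphi$ be the standard normal density, and let $\cG$ be the convex class of finite mixtures of the densities $\varphi(\cdot-c)$ with $c\in[0,1]$. For $f\in\cG$, the second derivative of $\log f$ equals $-1$ plus the variance of a distribution on $[0,1]$, so it is at most $-3/4$. All members of $\cG$ are therefore log-concave and bell-shaped.

\begin{prop}\label{prop:gauss}
For every $n$, the class $\cG$ contains a model of order $n$ and dimension at most $2n+4$.
\end{prop}

\begin{proof}
Let $[a,b]$ be the shortest interval of $\varphi(\cdot-1/2)$. We claim that the $2n+4$ functions
\[
1,\qquad\int_a^b\varphi(y-c)\dd y,\qquad\varphi^{(j)}(a-c),\qquad\varphi^{(j)}(b-c),\qquad 0\le j\le n,
\]
of $c\in[0,1]$ are linearly independent. A linear relation extends to all $c\in\RR$ by analyticity, and letting $c\to\infty$ removes the constant. What remains says that the convolution of $\varphi$ with a compactly supported Schwartz distribution vanishes. The Fourier transform of $\varphi$ has no zeros, so all coefficients are zero.

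Choose $2n+4$ values of $c$ at which these functions form an invertible matrix, and add the value $1/2$. Let $U$ consist of the mixtures of the corresponding normal densities in which all weights are positive and the weight of $1/2$ exceeds $1-\delta$. Its direction space $E$ consists of the linear combinations with total mass zero. The functionals $\int_a^b$, $e_a^j$, $e_b^j$ are independent on $E$, and they remain so when $a$ and $b$ move slightly. For small $\delta$, the model $U$ thus has order $n$.
\end{proof}

Together with Corollary~\ref{cor:inf} this settles the question of \citet{FK21}.

\begin{cor}
For every $\alpha\in(0,1)$ and every class $\cF\supseteq\cG$, the shortest interval, its length, its midpoint and each of its endpoints have infinite elicitation complexity. This applies to the finite normal mixtures, to the log-concave distributions, and to the unimodal distributions with smooth densities.
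\end{cor}

On a model of dimension $N$, a suitable vector of $N$ expectations determines the density and is elicited by squared error. The complexity on the model of Proposition~\ref{prop:gauss} therefore lies between $n+1$ and $2n+4$. Up to a factor of about two, the shortest interval is as hard to elicit there as the whole distribution.

\paragraph{Local perturbations}

Let $f$ be any bell-shaped density, possibly with bounded support. The functionals $I_f,e_a^j,e_b^j$ are independent on the smooth functions of integral zero that have compact support in $\sO$ and vanish near the mode. Adding small combinations of $2n+3$ suitable such functions to $f$ gives a model of order $n$. So Corollary~\ref{cor:inf} applies to every class that contains the small smooth perturbations of a single bell-shaped density. Some departure from symmetry is necessary, since for symmetric bell-shaped densities the shortest interval is a pair of quantiles.

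\paragraph{The shortest half}

For $\alpha=1/2$ the midpoint of the shortest interval is the location functional estimated by least median of squares \citep{Rou84}, and the length is the scale functional studied by \citet{Gru88}. By Corollary~\ref{cor:inf}, neither is the target of a regular M-estimator, however many auxiliary parameters are added.

\paragraph{Modal and equal-tailed intervals}

The equal-tailed interval consists of two quantiles and has complexity at most two. On bell-shaped densities with $\sO=\RR$, the midpoint of the modal interval of length $2w$ satisfies (R1). It is elicited by $S(t,y)=-\mathbf 1(|y-t|\le w)$, cf.\ \citet{BG21}, and so it has complexity one. The modal interval obeys the equation $f(a)=f(b)$, and the equal-tailed interval obeys $\int_a^bf=\alpha$. Each equation in \eqref{eq:si} is thus compatible with elicitability. Step~4 of the proof shows that the obstruction comes from imposing both.

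\section{Scoring functions and the mode}\label{sec:mode}

As $\alpha\downarrow0$ the shortest interval shrinks to the mode. The mode satisfies a single equation, $f'(m)=0$, so the induction of Section~\ref{sec:main} cannot start. We use the same slices in an infinite-dimensional family instead, and exploit the fact that scores are integrable functions of the observation.

Let $E$ be the separable Banach space of $C^2$ functions on $\RR$ that vanish outside $[-1/2,1/2]$ and have integral zero. Let $U$ be the open ball of radius $2\rho$ about $\varphi$ in $\varphi+E$. We take $\rho$ so small that each $f\in U$ is a log-concave density with $f''<0$ on $[-1/2,1/2]$ and with mode $m(f)\in(-1/4,1/4)$. Then $f'>0$ to the left and $f'<0$ to the right of the mode, and $m$ is continuous on $U$.

Suppose that $U\subseteq\cF$ and that $S$ elicits a regular $T$. Each $S(t,\cdot)$ is integrable on $[-1/2,1/2]$, so $G$ is a finite supremum of continuous affine functions. A finite, convex, lower semicontinuous function on an open subset of a Banach space is continuous, and hence $G$ is continuous. For $\|f-\varphi\|<\rho$ put
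\[
Q(f):=\{\sigma\in E\mid\|\sigma\|\le\rho,\ G(f+\sigma)+G(f-\sigma)=2G(f)\}.
\]
By Lemma~\ref{lem:tie} this is a closed symmetric convex set that spans $K(f)$. We first make its size uniform along a slice.

\begin{lemma}\label{lem:baire}
There are a finite-dimensional subspace $Z\subset E$, an integer $j$ and a density $f_0\in U$ with $K(f_0)\cap Z=\{0\}$ such that the following holds for all $f$ near $f_0$. For every $\sigma\in E$ with $\|\sigma\|\le1$ there is an $\omega\in Z$ with $\|\omega\|\le j$ and $(\sigma-\omega)/j\in Q(f)$.
\end{lemma}

\begin{proof}
We work in the ball $\|f-\varphi\|<\rho$. Let $U(Z,j)$ be the set of $f$ in this ball that have the stated property. It is relatively closed, because $G$ is continuous and the unit ball $B_Z$ of $Z$ is compact.

Let $Z$ be any complement of $K(f)$, which is finite-dimensional by Lemma~\ref{lem:codim}. The set $Q(f)+B_Z$ is closed, convex, symmetric and absorbing, so it is a neighbourhood of zero by Baire's theorem. Hence $f\in U(Z,j)$ for some $j$. Moreover, the projection onto $Z$ along $K(f)$ is bounded, so $K(f)$ is closed. We may therefore choose $Z$ to be spanned by vectors from a fixed countable dense subset of $E$.

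Let $r\le k$ be the least integer for which $\{f\mid\codim K(f)=r\}$ is not meagre. Then one of the countably many closed sets $U(Z,j)$ with $\dim Z=r$ has non-empty interior. This interior contains an $f_0$ with $\codim K(f_0)\ge r$. Since $K(f_0)+Z=E$, it follows that $K(f_0)\cap Z=\{0\}$.
\end{proof}

\begin{theorem}\label{th:mode}
Suppose that $\cF$ contains $U$, as the class of log-concave distributions does. Let $S$ elicit $T:\cF\to\sA\subseteq\RR^k$, and assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $T$ is identifiable.
\item $T$ satisfies \textup{(R1)} and $\bar S(\cdot,F)$ is continuous for every $F\in\cF$.
\end{enumerate}
Then the mode is not a function of $T$ on $U$.
\end{theorem}

\begin{proof}
Suppose that it is. Then
\begin{equation}\label{eq:modeK}
\sigma'(m(f))=0\qquad\text{for all }f\in U\text{ and }\sigma\in K(f).
\end{equation}
In case (a), the functional $\sigma\mapsto\sigma'(m(f))$ is then a linear combination of the components of $\int V(T(f),y)\sigma(y)\dd y$. These are bounded with respect to the supremum norm of $\sigma$, which is impossible for a derivative.

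In case (b), take $Z$, $j$ and $f_0$ from Lemma~\ref{lem:baire}. By \eqref{eq:modeK} we have $Z\ne\{0\}$. Choose the ball $B$ so small that the conclusion of that lemma holds on $f_0+B$. By Lemma~\ref{lem:slice}, each $p\in\Omega$ determines a value $t(p)$ of $T$ and a mode $m(p)$, and the latter is continuous in $p$. The subgradient of $g$ at $z$ that is given by the score $-S(T(f_0+z),\cdot)$ depends continuously on $z$. So $g$ is differentiable on $\intr B$, and
\begin{equation}\label{eq:pS}
p\cdot\omega=-\int S(t(p),y)\,\omega(y)\dd y\qquad\text{for all }p\in\Omega,\ \omega\in Z .
\end{equation}
Define a continuous vector field $X$ on $\Omega$ by $X(p)\cdot\omega=\omega'(m(p))$. Peano's theorem gives a $C^1$ curve $(p_s)_{0\le s\le s_*}$ in $\Omega$ with velocity $X(p_s)$. Write $t_s=t(p_s)$ and $m_s=m(p_s)$.

\medskip\noindent\emph{The mode is non-decreasing along the curve.} Otherwise there are $u<w$ with $m_w<m_s<m_u$ for all $s\in(u,w)$. Choose $z_u\in C(p_u)$ and $z_w\in C(p_w)$. Monotonicity of the subdifferential gives
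\[
0\le(p_w-p_u)\cdot(z_w-z_u)=\int_u^w\big[(f_0+z_w)'(m_s)-(f_0+z_u)'(m_s)\big]\dd s .
\]
The integrand is negative, because $m_s$ lies to the right of the first mode and to the left of the second. This is a contradiction.

\medskip\noindent\emph{The score along the curve.} Fix $s$ and $\sigma\in E$ with $\|\sigma\|\le1$. The affine function $\Delta:=\bar S(t_s,\cdot)-\bar S(t_{s+h},\cdot)$ is non-positive where $T=t_s$ and non-negative where $T=t_{s+h}$. By \eqref{eq:pS}, its linear part $L$ is represented on $Z$ by $p_{s+h}-p_s$. By upper semicontinuity we can choose $z\in C(p_s)$ and $\tilde z\in C(p_{s+h})$, both depending on $h$, with $|\tilde z-z|\to0$ as $h\to0$. For $f=f_0+z$ we obtain
\[
0\le-\Delta(f)\le(p_{s+h}-p_s)\cdot(\tilde z-z)=o(h).
\]
Let $\omega$ be given by Lemma~\ref{lem:baire} for $f$ and $\sigma$. The densities $f\pm(\sigma-\omega)/j$ lie in the level set of $t_s$, so $\Delta(f)\pm L(\sigma-\omega)/j\le0$. Hence $L(\sigma-\omega)=o(h)$. Since $\omega$ is bounded and $\omega'(m_s)=\sigma'(m_s)$ by \eqref{eq:modeK},
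\[
L(\sigma)=(p_{s+h}-p_s)\cdot\omega+o(h)=h\,\sigma'(m_s)+o(h).
\]
Integrating in $s$, we find for all $w\in(0,s_*]$ and $\sigma\in E$ that
\begin{equation}\label{eq:occ}
\int\big[S(t_0,y)-S(t_w,y)\big]\sigma(y)\dd y=\int_0^w\sigma'(m_s)\dd s=\int\sigma'\dd\nu_w ,
\end{equation}
where $\nu_w$ is the image of Lebesgue measure on $[0,w]$ under $s\mapsto m_s$.

\medskip\noindent\emph{Conclusion.} By \eqref{eq:occ}, the distributional derivative of $\nu_w$ on $(-1/2,1/2)$ is an integrable function. So $\nu_w$ has a continuous density $q_w$. In particular $\nu_{s_*}$ has no atoms, and $s\mapsto m_s$ is strictly increasing. For $0<w<s_*$, the density $q_w$ therefore agrees with $q_{s_*}$ on $(m_0,m_w)$ and vanishes to the right of $m_w$. Continuity forces $q_{s_*}(m_w)=0$. As $w$ was arbitrary, $\nu_{s_*}=0$, although this measure has total mass $s_*>0$.
\end{proof}

The midpoint of the modal interval satisfies hypothesis (b). Theorem~\ref{th:mode} thus separates the mode from the modal interval, which lower bounds among identifiable functionals cannot do.

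\section{Discussion}\label{sec:disc}

The non-elicitability of the shortest interval cannot be repaired by finitely many auxiliary forecasts that are regular in any of the three usual senses (Theorem~\ref{th:main} and Corollary~\ref{cor:inf}). In this it resembles the tail functionals of \citet{BS19} and differs from the variance and Expected Shortfall. The cause is not a jump, multimodality or a lack of uniqueness, since the obstruction is present among log-concave normal mixtures. For the mode, Theorem~\ref{th:mode} extends the result of \citet{DF20} to unimodal distributions and beyond identifiable functionals.

For forecast comparison and regression, this means that a regular score for a fixed number of outputs cannot be exactly consistent for shortest intervals over such classes. One can change the target to the equal-tailed or the modal interval, or score the whole predictive distribution. One can also accept an approximation, for instance by choosing the shortest among finitely many quantile intervals. Our results do not limit the accuracy of such approximations.

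Three questions remain. On the normal mixture models of Proposition~\ref{prop:gauss} we have determined the complexity only up to a factor of about two. For the mode, Theorem~\ref{th:mode}(b) assumes continuous expected scores, which Theorem~\ref{th:main} does not need, and we do not know whether this assumption can be dropped. Finally, a score may use several independent observations. Its expectation is then no longer affine along mixtures, so our arguments do not apply.

\end{document}
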